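\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,lined,boxed,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\problem}{\ensuremath{P|r_j,\mathrm{prec},p_j=1|k\text{-sched},C_{\max}}}

\title{On Partial Scheduling of Unit Jobs with\\ Precedence Constraints: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of choosing $k$ out of $n$ unit jobs, subject to release dates and a precedence graph $G=(V,E)$, and processing them on identical machines with minimum makespan. Nederlof and Swennenhuis solved this problem in $\Oh(8^kk(|V|+|E|))$ time by dynamic programming over antichains of bounded depth.

We give a short, self-contained proof of their theorem. The algorithm builds schedules forward in time and finishes greedily as soon as the completed and the available jobs together number at least $k$. Every step taken before that moment can be identified by $k$ questions with three possible answers each. This also improves the runtime to $\Oh(3^k(|V|+|E|))$.
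\end{abstract}

\section{Introduction}

Scheduling unit jobs with precedence constraints on identical machines is a classical $\mathsf{NP}$-hard problem~\cite{Ullman}. Dynamic programming over sets of completed jobs solves it in time single-exponential in the number $n$ of jobs. When only a few of the jobs have to be processed, one would like the exponent to depend on those few alone.

\paragraph{Partial Scheduling.}
In \emph{partial scheduling} the input includes an integer $k$, and the scheduler is free to choose which $k$ jobs to process. Nederlof and Swennenhuis~\cite{NS} classified the complexity of forty such problems with respect to the parameter $k$. Their main theorem concerns identical machines, release dates, precedence constraints and unit processing times, written \problem. It states that this problem is solvable in $\Oh(8^kk(|V|+|E|))$ time, where $G=(V,E)$ is the precedence graph. The difficulty is that there may be $\binom{n}{k}$ candidate sets of jobs, so the dynamic program can afford to visit only a small fraction of them.

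\subsection{Our Results}

We give a simpler proof of that theorem, with a better bound.

\begin{theorem}\label{thm:main}
Given an instance of \problem{} with precedence graph $G=(V,E)$, an optimal schedule can be computed in $\Oh(3^k(|V|+|E|))$ time.
\end{theorem}

The number of machines is part of the input, and the release dates may be arbitrarily large. As in~\cite{NS}, arithmetic on release dates is counted at unit cost. The proof uses no result from the literature.

\subsection{Our Methods}

Suppose that a set $D$ of jobs has been completed and that $A$ is the set of jobs that can start now. If $|D|+|A|\ge k$, it is optimal to fill the machines with jobs of $A$ until $k$ jobs are done. Otherwise we try every set $X\subseteq A$ that could be started next. For each set of completed jobs we keep only the earliest completion time found.

The key observation is that at most $3^k$ pairs $(D,X)$ arise in total. To identify such a pair, repeatedly take the earliest-released unexamined job whose predecessors are all known to be in $D$, and ask whether it is in $D$, in $X$, or in neither. The questions run through $D\cup A$ before touching any other job, and $|D\cup A|<k$.

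\paragraph{Comparison with the original proof.}
The table in~\cite{NS} is indexed by a time and an antichain, and is restricted to antichains whose \emph{depth} is at most $k$. In our notation, the depth counts $D$ and those available jobs that do not succeed a maximal job of $D$. Besides the recurrence for the table, that proof has three parts:
\begin{enumerate}
\item a bound on the number of antichains of small depth, obtained by passing to maximal antichains and counting these by induction;
\item a procedure that completes a partial schedule with jobs in order of release date, justified by an exchange argument;
\item an extremal argument on a schedule of minimum depth, which shows that deep antichains may be ignored.
\end{enumerate}
We count \emph{all} available jobs. Then reaching the threshold $k$ is itself the reason why the greedy finish is optimal, and the second and third parts reduce to the fact that $q$ jobs need $\lceil q/m\rceil$ time units on $m$ machines. The questions replace the first part. Since they do not depend on the current time, we also need no binary search on the makespan, no bound on the time horizon and no preprocessing of the release dates.

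\subsection{Related Work}

The closest work is~\cite{NS}. Its conference and journal versions state the same bound, and we know of no other proof. Our comparisons refer to the arXiv version. Our algorithm grows out of a warm-up in its Section~3, which branches on the jobs to be started next, finishes greedily when more than $k$ jobs are available, and takes $2^{k^2}n^{\Oh(1)}$ time. The idea of branching until a greedy finish is possible is thus due to Nederlof and Swennenhuis. What we add is that this algorithm is already single-exponential once completed jobs count towards the threshold and branches with the same completed jobs are merged.

Dynamic programming over sets of jobs goes back to Held and Karp~\cite{HK}; for precedence constraints see Schrage and Baker~\cite{SB}. Counting sets by deciding on one boundary element at a time is also a known technique. Fomin and Villanger~\cite{FV} use it for connected vertex sets with few neighbours, and the count of maximal antichains in~\cite{NS} is of the same kind. Lemma~\ref{lem:count} is a variant in which the release dates dictate the order of the decisions.

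More is known when all $n$ jobs must be processed and there are no release dates. Nederlof, Swennenhuis and W\k{e}grzycki gave algorithms with runtimes $\Oh(1.995^n)$~\cite{NSW1} and $(1+n/m)^{\Oh(\sqrt{nm})}$~\cite{NSW2} for $m$ machines. Recent preprints give polynomial-time algorithms for $m=3$~\cite{OpenAI} and for every fixed $m$~\cite{Jansen}. These bounds are in terms of $n$ and $m$, and do not yield Theorem~\ref{thm:main}.

\subsection{Organization of this paper}

Section~\ref{sec:prel} defines the problem, Section~\ref{sec:proof} contains the whole proof, and Section~\ref{sec:conc} closes with an open question.

\section{Preliminaries: Partial Schedules}\label{sec:prel}

An instance of \problem{} consists of a directed acyclic graph $G=(V,E)$ on the jobs, an integer release date $r_j\ge0$ for each job $j$, a number $m\ge1$ of machines, and an integer $k$. We assume $1\le k\le|V|$, as the other cases are trivial. We call $i$ a \emph{predecessor} of $j$ if $(i,j)\in E$.

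A \emph{schedule} selects some jobs to be processed and gives each of them an integer start time~$s_j$. The job completes at time $s_j+1$.\footnote{Integer start times lose nothing: rounding all start times down respects the release dates, and two start times that differ by at least $1$ still do so afterwards. Section~3 of~\cite{NS} lets a job complete at its release date, which amounts to shifting all release dates by one.} The schedule is \emph{feasible} if
\begin{itemize}
\item $s_j\ge r_j$ for every processed job $j$,
\item at most $m$ jobs have the same start time, and
\item every predecessor $i$ of a processed job $j$ is processed, with $s_i<s_j$.
\end{itemize}
Its \emph{makespan} is the largest completion time, or $0$ if it is empty. We seek a feasible schedule of minimum makespan that processes at least $k$ jobs. For $D\subseteq V$, a feasible schedule \emph{for $G-D$} is one for the instance in which the jobs of $D$ and their arcs have been deleted.

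\section{Precedence Constraints, Release Dates and Unit Jobs}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. For $D\subseteq V$ and an integer $t$, the set of \emph{available} jobs is
\[
A(D,t)=\{j\in V\setminus D:\ r_j\le t\text{ and all predecessors of $j$ are in }D\}.
\]

\paragraph{The Algorithm.}
Algorithm~\ref{alg} keeps a table $T$ indexed by sets of jobs, where $T[D]$ is the earliest time found by which $D$ can be completed. Entries are $\infty$ by default, and a set is \emph{stored} once its entry is finite.

\begin{algorithm}[ht]
\DontPrintSemicolon
$T[\emptyset]\gets0$\;
\For{$i=0,\dots,k-1$}{
  \ForEach{stored set $D$ with $|D|=i$}{
    $t\gets$ the least integer $t\ge T[D]$ with $A(D,t)\ne\emptyset$\;
    $A\gets A(D,t)$\;
    \eIf{$|D|+|A|\ge k$}{
      report the value $t+\lceil(k-|D|)/m\rceil$\;
    }{
      \ForEach{$X\subseteq A$ with $1\le|X|\le m$}{
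        $T[D\cup X]\gets\min\{T[D\cup X],\,t+1\}$\;
      }
    }
  }
}
\Return the smallest reported value\;
\caption{Algorithm for \problem.}\label{alg}
\end{algorithm}

Every stored set has fewer than $k$ jobs, and its entry changes only while smaller sets are handled. So each stored set $D$ is handled exactly once, when $T[D]$ has its final value. The time $t$ exists because $G-D$ is nonempty and acyclic, and hence has a source. Below, $T[D]$ denotes the final value, and $t$ and $A$ denote the values computed for $D$.

\begin{lemma}\label{lem:sound}
For every stored set $D$, some feasible schedule of makespan at most $T[D]$ processes exactly the jobs of $D$. Every reported value is the makespan of a feasible schedule that processes $k$ jobs.
\end{lemma}

\begin{proof}
We use induction on $|D|$, starting from the empty schedule. Take such a schedule for~$D$. The jobs of $A$ are released by time $t$, and their predecessors are completed by time $T[D]\le t$. So we may append any subset of $A$ from time $t$ on, $m$ jobs per time unit. Appending $X$ justifies the update of $T[D\cup X]$, and appending $k-|D|$ jobs justifies the reported value.
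\end{proof}

\paragraph{Runtime.}
Call a pair $(D,X)$ a \emph{step} if $D$ is stored, $|D|+|A|<k$ and $X\subseteq A$.

\begin{lemma}\label{lem:count}
There are at most $3^k$ steps.
\end{lemma}

\begin{proof}
We identify an unknown step $(D,X)$ by questions of the form ``is job $j$ in $D$, in $X$, or in neither?''. Call a job \emph{open} if we have not yet asked about it and each of its predecessors has received the answer ``in $D$''. We always ask about an open job with the smallest release date, breaking ties by a fixed order on $V$. We stop after $k$ questions, or earlier if no job is open.

Each question is determined by the earlier answers, so at most $3^k$ sequences of answers can occur. It suffices to show that we ask about every job of $D\cup X$, since then the sequence determines the step.

Let $N=D\cup A$, so $|N|<k$. By Lemma~\ref{lem:sound}, the jobs of $D$ are released by time $t$ and have all their predecessors in $D$. Hence
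\[
N=\{j\in V:\ r_j\le t\text{ and all predecessors of $j$ are in }D\}.
\]
Suppose that we have not yet asked about some job of $N$, and take the first such job in a topological order. Its predecessors lie in $D\subseteq N$, so we have asked about them, and the job is open. An open job with the smallest release date is therefore released by time $t$, and, being open, it belongs to $N$. Thus we ask only about jobs of $N$ until all of them have been covered. This takes fewer than $k$ questions, and $D\cup X\subseteq N$.
\end{proof}

Every nonempty stored set is $D\cup X$ for some step, so at most $3^k+1$ sets are stored. For each of them we find the sources of $G-D$ in $\Oh(|V|+|E|)$ time. Then $t$ is the larger of $T[D]$ and the least release date of a source, and $A$ consists of the sources released by time $t$. We keep the stored sets in a binary trie of their incidence vectors, and in one list per cardinality. The innermost loop, run over all subsets of $A$, then costs $\Oh(|V|)$ per step. In total, Algorithm~\ref{alg} takes $\Oh(3^k(|V|+|E|))$ time.

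\paragraph{Correctness of the algorithm.}
It remains to show that the optimum is not missed.

\begin{lemma}\label{lem:complete}
Let $D$ be a stored set. Let $\sigma$ be a feasible schedule for $G-D$ that processes at least $k-|D|$ jobs and starts none before time $T[D]$. Then some reported value is at most the makespan of $\sigma$.
\end{lemma}

\begin{proof}
We use induction on $k-|D|\ge1$. A job that $\sigma$ starts first, say at time $s\ge T[D]$, belongs to $A(D,s)$. Hence $s\ge t$ by the choice of $t$. So $\sigma$ starts no job before time $t$, and its makespan is at least $t+\lceil(k-|D|)/m\rceil$. If $|D|+|A|\ge k$, this value is reported and we are done. Since $A\neq\emptyset$, this includes the base case $k-|D|=1$.

Otherwise, let $X$ be the set of jobs that $\sigma$ starts at time $t$. If there are none, let $X$ consist of any one job of $A$ instead. In both cases $X\subseteq A$ and $1\le|X|\le m$, so $D\cup X$ is stored and $T[D\cup X]\le t+1$. Remove from $\sigma$ all jobs that lie in $X$. What remains is a feasible schedule for $G-(D\cup X)$ that processes at least $k-|D\cup X|$ jobs and starts none before time $t+1$. Its makespan is at most that of $\sigma$, so the induction hypothesis for $D\cup X$ finishes the proof.
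\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:complete}, applied to $D=\emptyset$ and an optimal schedule, some reported value is at most the optimum. By Lemma~\ref{lem:sound}, none is below it. So Algorithm~\ref{alg} returns the optimal makespan, and it does so in $\Oh(3^k(|V|+|E|))$ time as shown above. To output a schedule, keep with each entry a pointer to the set from which it received its value, and follow the construction of Lemma~\ref{lem:sound} along these pointers.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

We have shown that the main theorem of~\cite{NS} follows from a forward search with a greedy finish, together with one counting argument. The base $3$ comes from the three possible answers to a question. A runtime of $2^{o(k)}n^{\Oh(1)}$ would give a subexponential algorithm for \textsc{Biclique}~\cite{JLK}, but this leaves room for a smaller base. Can the $\Oh(1.995^n)$ bound of~\cite{NSW1} be extended to a runtime of $(2-\varepsilon)^kn^{\Oh(1)}$ for partial scheduling, for some $\varepsilon>0$?

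\end{document}
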